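\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\begin{document}

\title[MKG in 2D: a short proof]{\bf A short proof of low regularity well-posedness for the (2+1)-dimensional Maxwell-Klein-Gordon system in temporal gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q40, 35L70}

\begin{abstract}
Pecher proved that the Maxwell-Klein-Gordon system in two space dimensions and temporal gauge is locally well-posed below the energy norm, with unconditional uniqueness at the energy level. We give a short proof. It needs fewer hypotheses and lowers the regularity required of the scalar field from $H^{\frac47+}$ to $H^{\frac12+}$. All quadratic terms are controlled by one lemma, which follows from the Cauchy-Schwarz inequality and the fact that a convex curve in a square is no longer than the perimeter. Neither the product theorem for wave-Sobolev spaces nor an $L^p_xL^2_t$ estimate is used.
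\end{abstract}
\maketitle

\section{Introduction and main results}

\noindent The Maxwell-Klein-Gordon system couples a complex scalar field $\phi$ on $\R^{1+2}$ to a real potential $(A_0,A_1,A_2)$ through
\[
\partial^\alpha F_{\alpha\beta}=-\im(\phi\overline{D_\beta\phi}),\qquad D^\alpha D_\alpha\phi=m^2\phi .
\]
Here $F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha$, $D_\alpha=\partial_\alpha+iA_\alpha$, $m\in\R$, and the metric is $\mathrm{diag}(-1,1,1)$, so that $\Box=-\partial_t^2+\Delta$. We use the gauge freedom to set $A_0=0$ (temporal gauge) and write $A=(A_1,A_2)$.

In three space dimensions, finite energy solutions are global by work of Klainerman and Machedon \cite{KM}, who found the null structure of the system. Selberg and Tesfahun \cite{ST} treated the Lorenz gauge, and Machedon and Sterbenz \cite{MS} obtained almost optimal local results in Coulomb gauge. The functional setting for rough solutions in temporal gauge comes from Tao's paper \cite{T2} on the Yang-Mills equations. Yuan \cite{Y} and Pecher \cite{P0} applied it to the present system.

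In two space dimensions, Czubak and Pikula \cite{CP} constructed rough solutions in Coulomb gauge. Pecher \cite{P3} later reached $\phi\in H^{\frac12+}$, $A\in H^{\frac14+}$ in Coulomb and Lorenz gauge. Our subject is his theorem for the temporal gauge \cite[Theorem 1.1]{P1}, which reaches $\phi\in H^{\frac47+}$ and was extended to higher dimensions in \cite{P2}. Its proof combines the product theorem for wave-Sobolev spaces of d'Ancona, Foschi and Selberg \cite{AFS}, Tataru's $L^6_xL^2_t$ estimate \cite{KMBT}, Strichartz estimates, and the averaging and Schur test arguments of \cite{T1,T2}. The product theorem also underlies \cite{CP} and \cite{P3}.

We prove the theorem of \cite{P1} in the same function spaces and for a larger set of exponents. Beyond textbook analysis we quote two results: the linear estimate \eqref{lin} and, for one cubic term, the classical Strichartz estimate \eqref{str}. Each quadratic estimate is reduced to Lemma \ref{key} by a pointwise inequality between weights.

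The ingredients have precedents. Lemma \ref{key} is a form of the well-known bilinear estimate for transversal waves, proved with the Cauchy-Schwarz and tiling arguments of \cite{T1}. Its closest relatives are due to Selberg, who proved a three-dimensional estimate weighted by the square root of the angle \cite[Section 2.2]{S1} and a two-dimensional one for separated sectors \cite[Section 3]{S2}. The symbol bounds in Lemma \ref{null} are standard, cf.\ \cite[Lemma 13.2]{FK}. What we add is the observation that transversality alone handles all the quadratic terms. The curl-free part of $A$ is a wave of velocity zero, so it is always transversal to $\phi$. In the other terms, half of the null symbol supplies the transversality and the other half is traded for modulation.

We turn to the notation. Put $\jb{\cdot}=(1+|\cdot|^2)^{1/2}$. For $\sigma\in\{-1,0,1\}$ let $X^{k,b}_\sigma$ be the completion of the Schwartz space in the norm
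\[
\|u\|_{X^{k,b}_\sigma}=\|\jb{\xi}^k\jb{\tau+\sigma|\xi|}^b\,\widehat u(\tau,\xi)\|_{L^2_{\tau\xi}} .
\]
We write $X_\pm^{k,b}$ if $\sigma=\pm1$. Sobolev's embedding in $t$, applied to $e^{i\sigma t|\nabla|}u$, gives
\begin{equation}\label{emb}
X^{k,\frac14}_\sigma\subset L^4_tH^k_x,\qquad X^{k,b}_\sigma\subset (C^0\cap L^\infty)(\R,H^k)\quad(b>\tfrac12).
\end{equation}
Fix $0<\delta\le\frac12$ and define $\mathcal H^l$ and $Y^{l,b}$ in the same way by the norms
\[
\|f\|_{\mathcal H^l}=\||\nabla|^\delta f\|_{H^{l-\delta}},\qquad
\|u\|_{Y^{l,b}}=\||\nabla|^\delta u\|_{X_0^{l-\delta,b}} .
\]
In \cite{P1}, $\delta$ is called $\tilde\e$ and $X_0^{k,b}$ is called $X^{k,b}_{\tau=0}$. The suffix $[0,T]$ denotes the space of restrictions to $[0,T]\times\R^2$. For $n=1,2,4,\dots$ let $\Pi_n$ be the Fourier projection onto $n\le\jb\xi<2n$.

Let $P$ be the projection onto divergence-free fields, whose symbol is the orthogonal projection onto $\xi^\perp$. With $A^{df}=PA$ and $A^{cf}=A-PA$ the system reads
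\begin{align}
\partial_tA^{cf}&=\Delta^{-1}\nabla\im(\phi\overline{\partial_t\phi}),\label{cf}\\
\Box A^{df}&=-P\big(\im(\phi\overline{\nabla\phi})-A|\phi|^2\big),\label{df}\\
\Box\phi&=-i(\dv A^{cf})\phi-2iA^{cf}\cdot\nabla\phi-2iA^{df}\cdot\nabla\phi+|A|^2\phi+m^2\phi .\label{ph}
\end{align}
For $u=\phi$ or $u=A^{df}$ put $u_\pm=\frac12(u\pm i\jb\nabla^{-1}\partial_tu)$. Then
\begin{equation}\label{dt}
u=u_++u_-,\qquad i\partial_tu=\jb\nabla(u_+-u_-),
\end{equation}
and an equation $\Box u=G$ is equivalent to the pair
\begin{equation}\label{half}
(i\partial_t\mp\jb\nabla)u_\pm=\pm\tfrac12\jb\nabla^{-1}(G-u).
\end{equation}

\begin{theorem}\label{main}
1. Suppose that
\begin{equation}\label{hyp}
r>\tfrac14,\qquad |s-r|\le\tfrac12,\qquad s>\tfrac7{16}+\tfrac r4,\qquad
s\le l<\min(s+\tfrac12,\,2s-\tfrac12).
\end{equation}
Let $\e>0$ be sufficiently small and $\frac12<b_0\le\frac12+\e$. Let $\phi_0\in H^s$ and $\phi_1\in H^{s-1}$, and let $a,a'$ be real vector fields with $a^{df}\in H^r$, $a^{cf}\in\mathcal H^l$, $a'^{df}\in H^{r-1}$ and $\dv a'=\im(\phi_0\overline{\phi_1})$. Then for some $T>0$ the system \eqref{cf}--\eqref{ph} has exactly one solution with
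\[
(\phi,\partial_t\phi,A^{df},\partial_tA^{df},A^{cf})|_{t=0}=(\phi_0,\phi_1,a^{df},a'^{df},a^{cf})
\]
in the class
\begin{equation}\label{class}
\phi_\pm\in X_\pm^{s,\frac12+\e}[0,T],\qquad A^{df}_\pm\in X_\pm^{r,\frac34+\e}[0,T],\qquad A^{cf}\in Y^{l,b_0}[0,T].
\end{equation}
2. For this solution
\begin{equation}\label{cont}
\phi_\pm\in C^0([0,T],H^s),\quad A^{df}_\pm\in C^0([0,T],H^r),\quad A^{cf}\in C^0([0,T],\mathcal H^l).
\end{equation}
If $s=r=l=1$, it is the only solution with these data that satisfies \eqref{cont}.
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item Theorem 1.1 of \cite{P1} is this statement under the further assumptions $s>\frac12+\frac l8$, $s>\frac14+\frac r2$ and $s\ne r+\frac12$. The first of them forces $s>\frac47$.
\item The choice $s=l=\frac12+\eta$, $r=\frac14+\eta$ satisfies \eqref{hyp} for every $\eta>0$. These are the thresholds found in \cite{P3} for the other two gauges. For $s=r=l$ we need $s>\frac7{12}$, as in \cite{P1}.
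\item The condition on $\dv a'$ says that $a'^{cf}$ is the value of $\partial_tA^{cf}(0)$ dictated by \eqref{cf}. It has no other role.
\item By \eqref{hyp} we have $s>\frac12$, $4s-r>\frac74$ and $s-r\ge-\frac12$. Convex combinations of the last two inequalities give
\begin{equation}\label{conseq}
2s-r>\tfrac14,\qquad 3s-r>1 .
\end{equation}
\end{itemize}

From now on $0<\e<\frac1{20}$. The two results we quote are the following. If $\frac12<b\le1-\e$, $0<T\le1$ and $(i\partial_t-\sigma\jb\nabla)u=G$, then by \cite[Lemma 2.1]{GTV}
\begin{equation}\label{lin}
\|u\|_{X_\sigma^{k,b}[0,T]}\lesssim\|u(0)\|_{H^k}+T^\e\|G\|_{X_\sigma^{k,b-1+\e}[0,T]} .
\end{equation}
If $\widehat f$ is supported in $|\xi|\le 2n$, then
\begin{equation}\label{str}
\|e^{\pm it|\nabla|}f\|_{L^4_tL^\infty_x}\lesssim n^{\frac34}\|f\|_{L^2} .
\end{equation}
For the unit annulus see \cite[Theorem 1.2]{KT}; scaling and summation give the ball.

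To state the main lemma, fix $\sigma_0,\sigma_1,\sigma_2\in\{-1,0,1\}$. Let $\int_*$ denote integration over the set $\tau_0+\tau_1+\tau_2=0$, $\xi_0+\xi_1+\xi_2=0$. On this set put
\begin{gather*}
N_j=\jb{\xi_j},\qquad \lambda_j=\tau_j+\sigma_j|\xi_j|,\qquad L_j=\jb{\lambda_j},\qquad v_j=\sigma_j\xi_j/|\xi_j|,\\
\mu=\min_jN_j,\qquad N=\max_jN_j,\qquad L=\max_jL_j,\qquad\theta_{ij}=|v_i-v_j|\le2 .
\end{gather*}
The two largest $N_j$ are comparable, so $N_0N_1N_2\sim\mu N^2$. For a weight $M\ge0$ let $\|M\|$ be the least constant such that
\[
\int_*M\prod_{j=0}^2f_j(\tau_j,\xi_j)\le\|M\|\prod_{j=0}^2\|f_j\|_{L^2}\qquad\text{for all }f_j\ge0 .
\]
We call $M$ \emph{admissible} if $\|M\|<\infty$. A weight dominated by a finite sum of admissible weights is admissible.

\begin{lemma}\label{key}
(a) For $g,h\ge0$ and any indices $i,k$ we have
$\|g(\xi_k)h(\lambda_i)\|\le\|g\|_{L^2(\R^2)}\|h\|_{L^2(\R)}$.\\
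(b) For $i\ne j$ the following weights are admissible:
\[
S_i=\frac1{\mu^{1+\e}L_i^{\frac12+\e}},\qquad
V_{ij}=\frac{\theta_{ij}^{\frac12}}{\mu^{\frac12+9\e}(L_iL_j)^{\frac12-4\e}} .
\]
\end{lemma}

\begin{proof}
For fixed $\xi_0,\xi_1,\xi_2$, Young's inequality with $hf_i$ in $L^1_\tau$ bounds the integral in the $\tau$ variables by $\|h\|_{L^2}\prod_j\|f_j(\cdot,\xi_j)\|_{L^2_\tau}$. The same argument in the $\xi$ variables proves (a). Since $\mu^{-1-\e}\le\sum_kN_k^{-1-\e}$, it follows that $S_i$ is admissible.

By symmetry it remains to treat $V_{12}$. Let $\chi$ be the characteristic function of $\{\mu\le\nu,\ L_1\le K_1,\ L_2\le K_2\}$. We claim that
\begin{equation}\label{trans}
\|\theta_{12}^{1/2}\chi\|^2\lesssim\nu K_1K_2 .
\end{equation}
First restrict $\xi_1$ to a square $Q$ of side $\nu$. By Cauchy-Schwarz in $(\tau_1,\xi_1)$ and then in $(\tau_0,\xi_0)$, the left side is at most $\sup_{\tau_0,\xi_0}\int_{\R\times Q}\theta_{12}\chi\,d\tau_1d\xi_1$. Fix $(\tau_0,\xi_0)$ and put
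\[
\Phi(\xi_1)=\sigma_1|\xi_1|+\sigma_2|\xi_0+\xi_1| .
\]
Then $\lambda_1+\lambda_2=\Phi-\tau_0$ and $\nabla\Phi=v_1-v_2$. Integration in $\tau_1$ and the coarea formula give
\begin{align*}
\int_{\R\times Q}\theta_{12}\chi\,d\tau_1d\xi_1
&\le2\min(K_1,K_2)\int_{Q\cap\{|\Phi-\tau_0|\le K_1+K_2\}}|\nabla\Phi|\,d\xi_1\\
&=2\min(K_1,K_2)\int_{|c-\tau_0|\le K_1+K_2}\operatorname{length}(Q\cap\{\Phi=c\})\,dc .
\end{align*}
For all but finitely many $c$, the set $\{\Phi=c\}$ is empty, an ellipse (possibly a circle), or one branch of a hyperbola. These curves bound convex sets, so their length inside $Q$ is at most the perimeter $4\nu$. This proves \eqref{trans} under the restriction $\xi_1\in Q$.

Four such squares cover the region $|\xi_1|\le\nu$, and the region $|\xi_2|\le\nu$ is symmetric to it. In the remaining region $|\xi_0|\le\nu$, tile the plane by squares $Q$ of side $\nu$. If $\xi_1\in Q$, then $-\xi_2$ lies in the concentric square $Q^*$ of side $3\nu$. Since
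\[
\sum_Q\|f_1\|_{L^2(\R\times Q)}\|f_2\|_{L^2(\R\times(-Q^*))}\le3\|f_1\|_{L^2}\|f_2\|_{L^2},
\]
we obtain \eqref{trans}.

Part (a) gives the second bound $\|\theta_{12}^{1/2}\chi\|^2\lesssim\nu^2\min(K_1,K_2)\le\nu^2(K_1K_2)^{1/2}$. The geometric mean of the two bounds, with weight $17\e$ on the second, yields
\[
\|\theta_{12}^{1/2}\chi\|\lesssim\nu^{\frac12+\frac{17}2\e}(K_1K_2)^{\frac12-\frac{17}4\e}.
\]
Hence $\|V_{12}\|\lesssim\sum\nu^{-\e/2}(K_1K_2)^{-\e/4}<\infty$, the sum being over dyadic $\nu,K_1,K_2\ge1$.
\end{proof}

\section{Proof of the Theorem}

The null structure enters through one quantity. The components of $\xi_1$ and of $\xi_2$ orthogonal to $\xi_0$ both have length
\[
q=\frac{|\xi_1\wedge\xi_2|}{|\xi_0|}\le N ,
\]
so $q$ bounds the symbols of $PA\cdot\nabla\phi$ and $P(\phi\nabla\psi)$ when $\xi_0$ is the frequency on which $P$ acts. Put $R=N_1N_2/N_0$. Then $R\sim N^2/\mu$ if $\mu=N_0$, and $R\sim\mu$ if $\mu=N_1$ or $\mu=N_2$.

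\begin{lemma}\label{null}
If $\sigma_0,\sigma_1,\sigma_2\in\{-1,1\}$ and $|\xi_0|\ge1$, then
\[
q\le N\theta_{01},\qquad q\le N\theta_{02},\qquad q\lesssim R\theta_{12},\qquad q\lesssim(RL)^{\frac12}.
\]
\end{lemma}

\begin{proof}
The number $|\xi_i\wedge\xi_j|$ is the same for all $i\ne j$. It is at most $|\xi_i||\xi_j|\theta_{ij}$, because $v_i\wedge v_j=v_i\wedge(v_j-v_i)$. This gives the first three bounds. With $d_j=|\xi_j|$, Heron's formula reads
\[
4|\xi_1\wedge\xi_2|^2=(d_0+d_1+d_2)(-d_0+d_1+d_2)(d_0-d_1+d_2)(d_0+d_1-d_2).
\]
All four factors lie in $[0,3N]$, and two of them are at most $2\mu$. One of the four equals $|\sum\sigma_jd_j|=|\sum\lambda_j|\le3L$. Thus $|\xi_1\wedge\xi_2|^2\lesssim L\mu N^2\sim LN_0N_1N_2$, which is the last bound.
\end{proof}

For the cubic terms we use H\"older's inequality in the following form.

\begin{lemma}\label{four}
Let $\kappa>0$, $1\le p_j\le\infty$ and $\sum_{j=1}^4 1/p_j=1$. Suppose that any two of the numbers $k_1,\dots,k_4$ have sum $>0$, any three have sum $>\kappa$, and all four have sum $>2\kappa$. If Schwartz functions $u_1,\dots,u_4$ satisfy
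\[
\|\Pi_nu_j\|_{L^{p_j}_tL^2_x}\lesssim n^{-k_j},\qquad\|\Pi_nu_j\|_{L^{p_j}_tL^\infty_x}\lesssim n^{\kappa-k_j}
\]
for all $n$, then $|\int u_1u_2u_3u_4\,dx\,dt|\lesssim1$. The $L^2_x$ bounds for $\Pi_1u_1$ and $\Pi_1u_2$ are not needed.
\end{lemma}

\begin{proof}
Expand each $u_j$ into its pieces $\Pi_{n_j}u_j$. In each term order the four pieces by frequency, breaking ties by the index $j$. Put the first two in $L^\infty_x$ and the last two in $L^2_x$. The pieces $\Pi_1u_1$ and $\Pi_1u_2$ are never among the last two. After relabelling we have $n_1\le n_2\le n_3\le n_4$, and the term vanishes unless $n_4\le6n_3$. In that case it is
\[
\lesssim(n_1n_2)^\kappa\prod_jn_j^{-k_j}\sim
n_1^{2\kappa-k_1-k_2-k_3-k_4}\Big(\frac{n_2}{n_1}\Big)^{\kappa-k_2-k_3-k_4}\Big(\frac{n_3}{n_2}\Big)^{-k_3-k_4}.
\]
The three exponents are negative, so the sum converges.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
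{\bf Proof of part 1:} We take $\e$ small compared with the margins in the strict inequalities of \eqref{hyp} and \eqref{conseq}. Below, $X^{k,b}$ stands for $X_\pm^{k,b}$, with an independent sign at each occurrence. Put $Z=X_+^{r,\frac12}+X_-^{r,\frac12}+Y^{l,\frac12}$. We shall show that, for $\phi$ and $\psi$ of norm one in $X^{s,\frac12+\e}$,
\begin{align}
\|A\nabla\phi\|_{X^{s-1,-\frac12+2\e}}+\|(\nabla A)\phi\|_{X^{s-1,-\frac12+2\e}}&\lesssim\|A\|_{Y^{l,\frac12}},\label{e1}\\
\||\nabla|^{-1}(\phi\jb\nabla\psi)\|_{Y^{l,-\frac12+2\e}}&\lesssim1,\label{e2}\\
\|PA\cdot\nabla\phi\|_{X^{s-1,-\frac12+2\e}}&\lesssim\|A\|_{X^{r,\frac34+\e}},\label{e3}\\
\|P(\phi\nabla\psi)\|_{X^{r-1,-\frac14+2\e}}&\lesssim1,\label{e4}\\
\|A\phi\psi\|_{L^2_tH^{r-1}_x}&\lesssim\|A\|_Z,\label{e5}\\
\|AB\phi\|_{X^{s-1,-\frac12+2\e}}&\lesssim\|A\|_Z\|B\|_Z.\label{e6}
\end{align}
By density it is enough to prove these for Schwartz functions.

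Assume them for the moment. Write \eqref{df} and \eqref{ph} in the form \eqref{half}, and eliminate $\partial_t\phi$ from \eqref{cf} by \eqref{dt}, so that no time derivative remains on the right. Let $E_T$ be the real Banach space of all $U=(\phi_\pm,A^{df}_\pm,A^{cf})$ as in \eqref{class} for which $A^{df}_-=\overline{A^{df}_+}$ is divergence-free and $A^{cf}$ is real and curl-free. The Duhamel map $\Gamma$ preserves these conditions. Complex conjugation interchanges $X_+^{k,b}$ and $X_-^{k,b}$, so \eqref{e1}--\eqref{e6} cover every nonlinear term. The linear terms are estimated in $L^2_tH^k_x=X_\pm^{k,0}$. Therefore \eqref{lin}, applied to $\phi_\pm$, $A^{df}_\pm$ and $|\nabla|^\delta A^{cf}$, bounds $\|\Gamma0\|_{E_T}$ by the norm of the data and gives
\[
\|\Gamma U-\Gamma U'\|_{E_T}\lesssim T^\e\big(1+\|U\|_{E_T}+\|U'\|_{E_T}\big)^2\|U-U'\|_{E_T}\qquad(T\le1).
\]
For small $T$, $\Gamma$ is a contraction of a ball, which proves existence. Two solutions of class \eqref{class} with the same data agree, by the same inequality, on an interval whose length depends only on their norms. Repeating this step shows that they agree on all of $[0,T]$.

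By duality and Plancherel's theorem, \eqref{e1}--\eqref{e4} follow from the admissibility of the respective weights
\begin{align*}
M_1&=\frac{N}{wN_1^sN_2^{1-s}}\cdot\frac1{L_0^{\frac12}L_1^{\frac12+\e}L_2^{\frac12-2\e}},\\
M_2&=\frac{wN}{|\xi_0|N_1^sN_2^s}\cdot\frac1{L_0^{\frac12-2\e}(L_1L_2)^{\frac12+\e}},\\
M_3&=\frac{q}{N_0^rN_1^sN_2^{1-s}}\cdot\frac1{L_0^{\frac34+\e}L_1^{\frac12+\e}L_2^{\frac12-2\e}},\\
M_4&=\frac{q}{N_0^{1-r}N_1^sN_2^s}\cdot\frac1{L_0^{\frac14-2\e}(L_1L_2)^{\frac12+\e}},
\end{align*}
where $w=|\xi_0|^\delta N_0^{l-\delta}$. The index $0$ belongs to $A$ in $M_1,M_3$ and to the test function in $M_2,M_4$. The index $1$ belongs to $\phi$. In $M_1$ and $M_2$ we have $\sigma_0=0$, and hence $\theta_{01}=1$. All other $\sigma_j$ are $\pm1$.

If $|\xi_0|\le1$, then $N_1\sim N_2\sim N$. As $q\le N$ and $s>\frac12\ge\delta$, each of the four weights is then $\lesssim|\xi_0|^{\delta-1}L_1^{-\frac12-\e}$. This part is admissible by Lemma \ref{key}(a), because $|\xi_0|^{\delta-1}$ is square integrable on the unit disc. So we may assume $|\xi_0|\ge1$, whence $|\xi_0|\sim N_0$ and $w\sim N_0^l$.

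\medskip\noindent{\bf Proof of (\ref{e1}):} Since $l\ge s>\frac12$,
\[
\frac{N}{N_0^lN_1^sN_2^{1-s}}\le\frac{NN_2^{2s-1}}{(N_0N_1N_2)^s}\lesssim\mu^{-s}.
\]
Thus $M_1\lesssim\mu^{-s}(L_0L_1)^{-\frac12}\le V_{01}$.

\medskip\noindent{\bf Proof of (\ref{e2}):} If $\frac12|\xi_2|\le|\xi_1|\le2|\xi_2|$, then $N_0\sim\mu$ and $N_1\sim N_2\sim N$. The first factor of $M_2$ is comparable to $\mu^{l-1}N^{1-2s}\le\mu^{l-2s}$. Since $2s-l>\frac12$, we get $M_2\lesssim V_{01}$.

Otherwise $N_0\sim N$, $N_1N_2\sim\mu N$ and
\[
3L\ge|\lambda_0+\lambda_1+\lambda_2|\ge\big||\xi_1|-|\xi_2|\big|\gtrsim N .
\]
Let $L_j$ be the smaller of $L_1,L_2$. Using $l<s+\frac12$ and then $2s-l>\frac12$, we find
\[
M_2\lesssim\frac{N^{l-s}\mu^{-s}}{N^{\frac12-2\e}L_j^{\frac12+\e}}\le\frac{\mu^{l-2s-\frac12+2\e}}{L_j^{\frac12+\e}}\le S_j .
\]

\medskip\noindent{\bf Proof of (\ref{e3}):} Again let $L_j$ be the smaller of $L_1,L_2$. Then
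\[
L_0^{\frac34+\e}L_1^{\frac12+\e}L_2^{\frac12-2\e}\ge L^{\frac14}(L_0L_j)^{\frac12-2\e},
\]
while $q\lesssim(N\theta_{0j})^{\frac12}(RL)^{\frac14}$ by Lemma \ref{null}. Hence
\[
M_3\lesssim\frac{N^{\frac12}R^{\frac14}}{N_0^rN_1^sN_2^{1-s}}\cdot\frac{\theta_{0j}^{\frac12}}{(L_0L_j)^{\frac12-2\e}} .
\]
According as $\mu$ equals $N_0$, $N_1$ or $N_2$, the first factor is comparable to
\[
\mu^{-r-\frac14},\qquad N^{s-r-\frac12}\mu^{\frac14-s}\qquad\text{or}\qquad N^{\frac12-r-s}\mu^{s-\frac34}.
\]
The exponents of $N$ are nonpositive, so each expression is at most $\mu^{-r-\frac14}$. Since $r>\frac14$, we get $M_3\lesssim V_{0j}$.

\medskip\noindent{\bf Proof of (\ref{e4}):} Suppose first that $\mu=N_0$ and $N\ge\mu^2$. Then $N^{1-2s}\le\mu^{2-4s}$. From $q\lesssim N\theta_{01}^{1/4}$ and $4s-r>\frac74$ we obtain
\[
M_4\lesssim\frac{\theta_{01}^{\frac14}}{\mu^{4s-r-1}L_0^{\frac14-2\e}L_1^{\frac12}}\le(V_{01}S_1)^{\frac12}\le V_{01}+S_1 .
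\]

In all other cases let $L_i,L_j$ be the two smallest of $L_0,L_1,L_2$. Then
\[
L_0^{\frac14-2\e}(L_1L_2)^{\frac12}=L_0^{-\frac14-2\e}(LL_iL_j)^{\frac12}\ge L^{\frac14-2\e}(L_iL_j)^{\frac12}.
\]
By Lemma \ref{null},
\[
q=q^{\frac12}\,q^{4\e}\,q^{\frac12-4\e}\lesssim\big((N+R)\theta_{ij}\big)^{\frac12}R^{4\e}(RL)^{\frac14-2\e}.
\]
Consequently
\[
M_4\lesssim W\,\frac{\theta_{ij}^{\frac12}}{(L_iL_j)^{\frac12}},\qquad W=\frac{(N+R)^{\frac12}R^{\frac14+2\e}}{N_0^{1-r}N_1^sN_2^s}.
\]
If $\mu=N_1$ or $\mu=N_2$, then $W\sim N^{r-s-\frac12}\mu^{\frac14-s+2\e}$, which is largest at $N=\mu$. If $\mu=N_0$, then $\mu\le N\le\mu^2$ and $W\sim N^{\frac32-2s+4\e}\mu^{r-\frac74-2\e}$, which is largest at $N=\mu$ or at $N=\mu^2$. In either case
\[
W\lesssim\mu^{r-2s-\frac14+2\e}+\mu^{r-4s+\frac54+6\e}\lesssim\mu^{-\frac12-9\e},
\]
because $2s-r>\frac14$ and $4s-r>\frac74$. Thus $M_4\lesssim V_{ij}$.

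\medskip\noindent{\bf Proof of (\ref{e5}):} We have $\|\Pi_nf\|_{L^\infty}\lesssim n\|\Pi_nf\|_{L^2}$ and, since $|\xi|^{-\delta}$ is locally square integrable, $\|\Pi_1f\|_{L^\infty}\lesssim\|f\|_{\mathcal H^l}$. Normalize $\|A\|_Z=1$ and let $u$ have norm one in $L^2_tH_x^{1-r}$. We apply Lemma \ref{four} to $(A,\phi,\psi,u)$ with
\[
\kappa=1,\qquad(p_j)=(2,\infty,\infty,2),\qquad(k_j)=(k,s,s,1-r),\qquad k=\min(r,s).
\]
The conditions on pairs and triples hold because $0<k\le s$, $k+1-r\ge\frac12$ and $s>\frac12$. The total sum is $1+\min(2s,3s-r)$, which exceeds $2$ by \eqref{conseq}.

\medskip\noindent{\bf Proof of (\ref{e6}):} Let $u_K$ be the part of $\Pi_nu$ with $K\le\jb{\tau\pm|\xi|}<2K$. It has the form $\int_{|\lambda|\le2K}e^{it\lambda}e^{\mp it|\nabla|}f_\lambda\,d\lambda$, where $\int\|f_\lambda\|_{L^2}^2d\lambda\sim\|u_K\|_{L^2}^2$. Therefore
\[
\|u_K\|_{L^4_tL^\infty_x}\lesssim\min\big(n^{\frac34}K^{\frac12},\,nK^{\frac14}\big)\|u_K\|_{L^2}\le n^{\frac34+3\e}K^{\frac12-3\e}\|u_K\|_{L^2}.
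\]
The first bound in the minimum comes from \eqref{str}, and the second from Bernstein's inequality and \eqref{emb}. Summation over dyadic $K$ gives
\begin{equation}\label{str2}
\|\Pi_nu\|_{L^4_tL^\infty_x}\lesssim n^{\frac34+3\e}\|\Pi_nu\|_{X^{0,\frac12-2\e}} .
\end{equation}
For $A\in Y^{l,\frac12}$, the two $L^\infty$ bounds used for \eqref{e5} give instead
\begin{equation}\label{str3}
\|\Pi_nA\|_{L^4_tL^\infty_x}\lesssim n^{1-l}\|A\|_{Y^{l,\frac12}}\le n^{\frac34-(s-\frac14)}\|A\|_{Y^{l,\frac12}} .
\end{equation}
Now normalize $\|A\|_Z=\|B\|_Z=1$, let $u$ have norm one in $X^{1-s,\frac12-2\e}$, and put $k=\min(r,s-\frac14)$. By \eqref{emb}, \eqref{str2} and \eqref{str3}, the functions $(A,B,\phi,u)$ obey the bounds of Lemma \ref{four} with
\[
\kappa=\tfrac34,\qquad p_j=4,\qquad(k_j+3\e)=(k,k,s,1-s).
\]
We have $\frac14<k\le s$ and $k+1-s\ge\frac12$. So any two of $k,k,s,1-s$ have sum at least $\frac12$, any three have sum greater than $\frac34$, and the total is $2k+1>\frac32$. For small $\e$ the lemma applies and gives \eqref{e6}. Part 1 is proved.

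\medskip\noindent{\bf Proof of part 2:} Property \eqref{cont} follows from \eqref{emb}. Now take any solution that satisfies \eqref{cont} with $s=r=l=1$. We may assume $T\le1$. Uniformly in $t$, the functions $\partial_t\phi$, $\nabla\phi$ and $\nabla A$ are bounded in $L^2$. Since $\delta\le\frac12$, Sobolev's embedding bounds $\phi$ and $A$ in $L^p$ for $4\le p<\infty$. By H\"older's inequality every quadratic or cubic product in \eqref{cf}--\eqref{ph} is bounded in $L^{\frac85}\subset H^{-\frac14}$.

It follows that the right sides of \eqref{half} are bounded in $H^{\frac34}$. The product $\phi\overline{\partial_t\phi}$ is also bounded in $L^1$, and $|\xi|^{\delta-1}$ is locally square integrable, so the right side of \eqref{cf} is bounded in $\mathcal H^{\frac34}$. By \eqref{lin} the solution lies in the class \eqref{class} with $s=r=l=\frac34$. These exponents satisfy \eqref{hyp}, so the uniqueness proved in part 1 applies.
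\end{proof}

\end{document}
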